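# A short proof of scattering below the energy norm for the defocusing Klein–Gordon equation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon and Roy proved that solutions of $u_{tt}-\Delta u+u+|u|^{p-1}u=0$ on $\mathbb R^3$, $3<p<5$, with data of size $A$ in $H^s\times H^{s-1}$ are global and scatter if $s$ is close enough to $1$, depending on $A$. We give a short proof whose only external inputs are the Strichartz and decay estimates for the free equation. The main step is to average the centre of the Morawetz inequality against the energy density at a fixed time. The proof also improves the admissible size of $1-s$ from the reciprocal of a tower of exponentials to a negative power of $A$.

## 1. Introduction

Fix $3<p<5$. We consider real- or complex-valued solutions on $\mathbb R\times\mathbb R^3$ of

$$
(\Box+1)u+F(u)=0,\qquad \vec u(0)=\mathbf f, \tag{1}
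$$

where $\Box=\partial_t^2-\Delta$, $F(u)=|u|^{p-1}u$ and $\vec u=(u,u_t)$. Let $\mathcal H^s=H^s\times H^{s-1}$. The free Klein–Gordon group $K(t)$ is unitary on each $\mathcal H^s$. All constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $p$.

**Theorem 1.** *There are constants $c,C,\kappa>0$ with the following property. Suppose that*

$$
A\ge1,\qquad 1-cA^{-\kappa}\le s<1,\qquad \|\mathbf f\|_{\mathcal H^s}\le A .
$$

*Then (1) has a global solution with $\vec u\in C(\mathbb R;\mathcal H^s)$, unique in $L^p_{t,\mathrm{loc}}L^{2p}_x$, and*

$$
\|u\|_{L^p_tL^{2p}_x(\mathbb R\times\mathbb R^3)}\le \exp(CA^\kappa).
$$

*Moreover, there are $\mathbf f_\pm\in\mathcal H^s$ such that $\vec u(t)-K(t)\mathbf f_\pm\to0$ in $\mathcal H^1$, and hence in $\mathcal H^s$, as $t\to\pm\infty$.*

### Previous results

Large-data scattering for nonlinear Klein–Gordon equations goes back to Morawetz and Strauss [MS]. For (1) in the energy space it is due to Brenner [Br] and Ginibre–Velo [GV]. Nakanishi [N1, N2] obtained space-time bounds depending only on the energy, using Bourgain's induction on energy [B2].

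Below the energy space, global existence was studied by Miao, Zhang and Fang [MZF]. Roy [R] proved scattering for radial data, in a range of $s$ independent of $A$.

For general data, scattering was proved by Kwon and Roy [KR, Theorem 1.1] for $\tilde s(A,p)<s<1$. Their $1-\tilde s$ is the reciprocal of an exponential tower whose height is a power of $A$ [KR, Remark 1.2]. To our knowledge this is the best previous result for general data, and theirs is its only published proof. It combines the $I$-method, commutator estimates, induction on a mollified energy, removal of concentrated energy, and long-time perturbation theory.

### What is new

Theorem 1 contains the Kwon–Roy theorem, with the better threshold $\tilde s=1-cA^{-\kappa}$. Our main point is the proof, which uses none of the five tools just listed and no fractional chain rule. It also does not quote the finite-energy scattering theory, which would leave the induction on energy inside a citation. There are three steps.

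1. We prove a translation-invariant Morawetz estimate (Lemma 2).
2. We count time intervals to get a single-exponential space-time bound for finite-energy solutions, allowing an arbitrary forcing term in $L^1_tL^2_x$ (Proposition 3).
3. We subtract from $u$ the free evolution of the high frequencies of the data. The remainder solves such a forced equation.

Lemma 2 and the bound in Proposition 3 appear to be new.

### Sources of the ideas

Averaging the centre of the Morawetz inequality [M] against a conserved density is the idea behind the interaction Morawetz estimate for the Schrödinger equation [CKSTT]. Here we freeze the density in time and use finite speed of propagation. This replaces Nakanishi's selection of light cones, used in [KR, Lemma 7.2].

The separation of the distant from the recent past in Duhamel's formula goes back to [MS]. Our treatment of the distant past, and the counting of intervals on which the linear solution is large, follow Tao [T]; see also [DM]. Splitting rough data by frequency is due to Bourgain [B1].

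## 2. Preliminaries

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For a time interval $I$, write $L^qL^r(I)=L^q(I;L^r(\mathbb R^3))$. Set

$$
X(I)=L^pL^{2p}(I),\qquad \delta=\frac{5-p}{2p}\in\Big(0,\frac13\Big).
$$

Let $S(t)\mathbf f$ be the first component of $K(t)\mathbf f$, and let $U(t)=\langle D\rangle^{-1}\sin(t\langle D\rangle)$. Equations are understood in the Duhamel sense.

**Linear estimates.** We quote two classical facts:

$$
\|S(t)\mathbf f\|_{X(\mathbb R)}\lesssim\|\mathbf f\|_{\mathcal H^{1-\delta}},\qquad
\|S(t)\mathbf f\|_{L^3L^6(\mathbb R)}\lesssim\|\mathbf f\|_{\mathcal H^{2/3}}, \tag{2}
$$

$$
\|U(t)f\|_{\infty}\lesssim|t|^{-3/2}\|f\|_{W^{2,1}} . \tag{3}
$$

Here (2) is the Strichartz estimate for the wave-admissible pairs $(p,2p)$ and $(3,6)$; see [KSV, Lemma 2.1]. For the decay estimate (3), see [MS], or [GV, Lemma 2.1] for a sharper Besov version.

Fix an even function $0\le\rho\in C_c^\infty(\{|x|<1\})$ with $\int\rho=1$. For $M\ge1$ let

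$$
\rho_M(x)=M^3\rho(Mx),\qquad P_Mf=\rho_M*f .
$$

Since $P_MU(t)f=(U(t)\rho_M)*f$, estimate (3) gives

$$
\|P_MU(t)f\|_\infty\lesssim M^2|t|^{-3/2}\|f\|_1 . \tag{4}
$$

The symbol of $1-P_M$ is bounded in modulus by $\min(2,|\xi|/M)\le2(|\xi|/M)^\delta$. So (2), Duhamel's formula and Minkowski's inequality give a constant $C_0\ge1$ such that, whenever $(\Box+1)w=G$ on $I$ and $a\in I$,

$$
\begin{aligned}
\sup_I\|\vec w\|_{\mathcal H^1}+\|w\|_{L^3L^6(I)}+\|w\|_{X(I)}&+M^\delta\|(1-P_M)w\|_{X(I)}\\
&\le C_0\big(\|\vec w(a)\|_{\mathcal H^1}+\|G\|_{L^1L^2(I)}\big).
\end{aligned} \tag{5}
$$

**Local theory.** On any time interval, Hölder's inequality gives

$$
\|F(u)\|_{L^1L^2}=\|u\|_X^p,\qquad
\|F(u)-F(v)\|_{L^1L^2}\le p\,(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X . \tag{6}
$$

Let $\mathbf f\in\mathcal H^s$ with $1-\delta\le s\le1$. By (2), $\|S(t)\mathbf f\|_{X([0,T])}\to0$ as $T\to0$. By (5) and (6), the Duhamel map is then a contraction on a small ball of $X([0,T])$ for small $T$. This yields a maximal solution on an interval $[0,T_*)$, unique among solutions lying in $X([0,T])$ for each $T<T_*$. It satisfies

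$$
K(-t)\vec u(t)-\mathbf f=-\int_0^tK(-\tau)\big(0,F(u(\tau))\big)\,d\tau\ \in\ C([0,T_*);\mathcal H^1). \tag{7}
$$

By (7) and Minkowski's inequality, $u$ lies locally in every Strichartz space at regularity $s$. It is therefore the solution given by the standard local theory, which is the one considered in [KR].

We record the following criterion:

$$
\|u\|_{X([0,T_*))}<\infty\quad\Longrightarrow\quad T_*=\infty\ \text{ and }\ \|\vec u(t)-K(t)\mathbf f_+\|_{\mathcal H^1}\to0\ \text{ for some }\mathbf f_+\in\mathcal H^s. \tag{8}
$$

Indeed, by (6) the integral in (7) then converges in $\mathcal H^1$ as $t\uparrow T_*$. If $T_*$ were finite, $\vec u(t)$ would have a limit in $\mathcal H^s$, and the solution could be continued. So $T_*=\infty$, and we take $\mathbf f_+=\lim_{t\to\infty}K(-t)\vec u(t)$.

## 3. A translation-invariant Morawetz estimate

For a function $v$, define

$$
e=\tfrac12\big(|v_t|^2+|\nabla v|^2+|v|^2\big)+\tfrac1{p+1}|v|^{p+1},\qquad E(t)=\int e(t,x)\,dx .
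$$

Note that

$$
|v_t|\,|\nabla v|\le e,\qquad |v|^r\le|v|^2+|v|^{p+1}\lesssim e\quad\text{for }2\le r\le p+1. \tag{9}
$$

In this section and the next, $B\ge1$, $T<\infty$, and $v\in X([0,T])$ satisfies $\vec v\in C([0,T];\mathcal H^1)$ and

$$
(\Box+1)v+F(v)=g,\qquad E(0)\le B^2,\qquad \|g\|_{L^1L^2([0,T])}\le B. \tag{10}
$$

The energy and Morawetz identities below are used in time-integrated form, and we may derive them as if $v$ were smooth in $x$. Indeed, $P_\lambda v$ solves the equation in (10) with forcing $P_\lambda(g-F(v))+F(P_\lambda v)$. As $\lambda\to\infty$, this forcing tends to $g$ in $L^1L^2$ by (6), and $P_\lambda\vec v\to\vec v$ in $C([0,T];\mathcal H^1)$. Both identities therefore pass to the limit.

The local energy identity is

$$
\partial_te=\operatorname{div}\operatorname{Re}(\bar v_t\nabla v)+\operatorname{Re}(\bar v_tg). \tag{11}
$$

It gives $\sup E\le B^2+B(2\sup E)^{1/2}$, and hence

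$$
E(t)\le4B^2\qquad(0\le t\le T). \tag{12}
$$

**Lemma 2.** *For all $a\in[0,T]$ and $M\ge1$,*

$$
\int_a^T\frac{\|P_Mv(t)\|_{2p}^{2p}}{1+t-a}\,dt\lesssim M^3B^4 .
$$

*Proof.* **Step 1: the classical Morawetz inequality.** Fix $y\in\mathbb R^3$ and let $h(x)=\langle x-y\rangle$. Then $h$ is convex, and

$$
|\nabla h|\le1,\qquad \Delta h=2h^{-1}+h^{-3},\qquad \Delta^2h=-15h^{-7}.
$$

The operator $Q=\nabla h\cdot\nabla+\frac12\Delta h$ is bounded from $H^1$ to $L^2$, uniformly in $y$. It is skew-symmetric for the inner product $(f_1\mid f_2)=\operatorname{Re}\int f_1\bar f_2$, so $(v_t\mid Qv_t)=(v\mid Qv)=0$. Using the equation and integrating by parts, we get

$$
\begin{aligned}
(g\mid Qv)-\frac d{dt}(v_t\mid Qv)&=(-\Delta v+F(v)\mid Qv)\\
&=\int\Big(\sum_{j,k}\partial_j\partial_kh\;\partial_jv\,\overline{\partial_kv}-\frac{\Delta^2h}4|v|^2+\frac{p-1}{2(p+1)}\Delta h\,|v|^{p+1}\Big)dx\\
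&\ge\frac12\int\frac{|v|^{p+1}}{h}\,dx .
\end{aligned}
$$

Integrating in time and using (10) and (12) gives

$$
\int_0^T\!\!\int\frac{|v(t,x)|^{p+1}}{\langle x-y\rangle}\,dx\,dt\lesssim B^2\qquad\text{for every }y\in\mathbb R^3. \tag{13}
$$

**Step 2: finite speed of propagation.** Now fix $x$, and for $t\ge a$ let

$$
\phi(t,y)=\frac1{t-a+\langle x-y\rangle}.
$$

Then $|\nabla_y\phi|\le\phi^2=-\phi_t$. By (11) and (9),

$$
\frac d{dt}\int\phi e\,dy\le\int(\phi_t+|\nabla_y\phi|)\,e\,dy+\int\phi\,|v_tg|\,dy\le\int\frac{|v_tg|}{\langle x-y\rangle}\,dy .
$$

Hence, for $a\le t\le T$,

$$
\int\frac{e(t,y)}{t-a+\langle x-y\rangle}\,dy\le\int\frac{\mu(y)}{\langle x-y\rangle}\,dy,\qquad
\mu(y):=e(a,y)+\int_a^T|v_tg|(\tau,y)\,d\tau . \tag{14}
$$

The density $\mu$ does not depend on $t$ or $x$, and $\int\mu\lesssim B^2$. Multiply (14) by $|v(t,x)|^{p+1}$, integrate in $x$ and $t$, and apply (13) for each $y$. This gives

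$$
\int_a^T\!\!\iint\frac{|v(t,x)|^{p+1}\,e(t,y)}{t-a+\langle x-y\rangle}\,dx\,dy\,dt\lesssim B^2\int\mu\lesssim B^4 . \tag{15}
$$

**Step 3: restriction to $|x-y|\le2$.** Jensen's inequality and (9) with $r=p-1$ give

$$
|P_Mv|^{2p}\le P_M(|v|^{p+1})\,P_M(|v|^{p-1})\lesssim P_M(|v|^{p+1})\,P_Me .
$$

Integrate in space. Since $\rho_M*\rho_M$ is $O(M^3)$ and is supported in the ball of radius $2$,

$$
\|P_Mv(t)\|_{2p}^{2p}\lesssim M^3\iint_{|x-y|\le2}|v(t,x)|^{p+1}e(t,y)\,dx\,dy .
$$

In this region the denominator in (15) is at most $3(1+t-a)$. The lemma follows. ∎

## 4. The space-time bound

**Proposition 3.** *There are constants $C_*,\beta>0$ such that every $v$ as in (10) satisfies*

$$
\|v\|_{X([0,T])}\le\exp(C_*B^\beta).
$$

*Proof.* Define $\eta\in(0,1)$ by $2C_0\eta^p=\eta/4$; it depends only on $p$. Choose $0=t_0<t_1<\dots<t_n\le T$ so that, with $I_j=[t_{j-1},t_j]$,

$$
\|v\|_{X(I_j)}=\eta\quad(1\le j\le n),\qquad \|v\|_{X([t_n,T])}<\eta .
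$$

Then $\|v\|_{X([0,T])}^p\le n+1$, so it suffices to bound $n$. We show that few of the intervals are long, and that few consecutive intervals are short.

Let $\ell$ solve $(\Box+1)\ell=g$ with $\vec\ell(0)=\vec v(0)$. By (5),

$$
\sup_{[0,T]}\|\vec\ell\|_{\mathcal H^1}+\|\ell\|_{X([0,T])}\lesssim B. \tag{16}
$$

For $1\le j\le n$ define

$$
w_j(t)=-\int_0^{t_{j-1}}U(t-\tau)F(v(\tau))\,d\tau .
$$

By Duhamel's formula, $w_j$ is the free solution with $\vec w_j(t_{j-1})=\vec v(t_{j-1})-\vec\ell(t_{j-1})$. These data are $O(B)$ in $\mathcal H^1$, by (12) and (16). Also $\|g-F(v)\|_{L^1L^2(I_j)}\le B+1$. Applying (5) to $w_j$ on $\mathbb R$ and to $v$ on $I_j$, we get

$$
\|w_j\|_{L^3L^6(\mathbb R)}+M^\delta\|(1-P_M)w_j\|_{X(\mathbb R)}+M^\delta\|(1-P_M)v\|_{X(I_j)}\lesssim B. \tag{17}
$$

Fix $M=C_1B^{1/\delta}$ and write $P=P_M$, with $C_1\ge1$ so large that

$$
\|(1-P)w_j\|_{X(\mathbb R)}+\|(1-P)v\|_{X(I_j)}\le\eta/4\qquad(1\le j\le n). \tag{18}
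$$

Let $\Lambda=C_2M^4B^{4+6/(p-3)}$, where $C_2\ge1$ is chosen below. Call $I_j$ *long* if $|I_j|>\Lambda$, and *short* otherwise.

**Claim 1. There are $O(B^p)$ long intervals.**

Let $I_j$ be long, with $j<n$. By (9) and (12), $\|F(v(\tau))\|_1\lesssim B^2$. For $t\in I_{j+1}$ we have $t-t_{j-1}>\Lambda$, so (4) gives

$$
\|Pw_j(t)\|_\infty\lesssim M^2B^2\int_0^{t_{j-1}}(t-\tau)^{-3/2}\,d\tau\lesssim M^2B^2\Lambda^{-1/2}=C_2^{-1/2}B^{-3/(p-3)} .
$$

Now use $\|f\|_{2p}^p\le\|f\|_\infty^{p-3}\|f\|_6^3$, the bound $\|Pf\|_6\le\|f\|_6$, and (17):

$$
\|Pw_j\|_{X(I_{j+1})}^p\le\|Pw_j\|_{L^\infty L^\infty(I_{j+1})}^{p-3}\,\|w_j\|_{L^3L^6(\mathbb R)}^3\lesssim C_2^{-(p-3)/2}.
$$

Since $p>3$, we can fix $C_2$ so that $\|Pw_j\|_{X(I_{j+1})}\le\eta/4$. By (18), it follows that $\|w_j\|_{X(I_{j+1})}\le\eta/2$.

The function $v-\ell-w_j$ has zero Cauchy data at $t_{j-1}$, and $(\Box+1)(v-\ell-w_j)=-F(v)$. By (5) and (6),

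$$
\|v-\ell-w_j\|_{X(I_j\cup I_{j+1})}\le2C_0\eta^p=\eta/4 .
$$

Since $\|v\|_{X(I_{j+1})}=\eta$, we conclude that $\|\ell\|_{X(I_{j+1})}\ge\eta/4$. By (16), this can hold for only $O(B^p)$ indices $j$. Allowing also for $j=n$ proves the claim.

**Claim 2. If $m$ consecutive intervals are short, then $\log m\lesssim\Lambda^2M^3B^4$.**

Let the intervals be $I_{j+1},\dots,I_{j+m}$, and put $a=t_j$. For $1\le k\le m$, (18) and the Cauchy–Schwarz inequality give

$$
(\eta/2)^{2p}\le\Big(\int_{I_{j+k}}\|Pv(t)\|_{2p}^p\,dt\Big)^2\le\Lambda\int_{I_{j+k}}\|Pv(t)\|_{2p}^{2p}\,dt .
$$

On $I_{j+k}$ we have $1+t-a\le2k\Lambda$. Hence, by Lemma 2,

$$
\frac{(\eta/2)^{2p}}{2\Lambda^2}\sum_{k=1}^m\frac1k\le\int_a^T\frac{\|Pv(t)\|_{2p}^{2p}}{1+t-a}\,dt\lesssim M^3B^4 .
$$

This proves the claim.

By the choice of $M$ and $\Lambda$,

$$
\Lambda^2M^3B^4\lesssim B^\beta,\qquad \beta:=\frac{11}\delta+12+\frac{12}{p-3}.
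$$

The $O(B^p)$ long intervals divide the short ones into $O(B^p)$ runs, each with at most $\exp(O(B^\beta))$ members. Thus $n\lesssim B^p\exp(O(B^\beta))$, which proves the proposition. ∎

## 5. Proof of Theorem 1

Let $\kappa=(p+1)\beta/2$. Assume $0<1-s\le cA^{-\kappa}$, where $c\in(0,\delta]$ is chosen below. Let $u$ be the maximal solution on $[0,T_*)$ from Section 2.

Put $N=2^{1/(1-s)}$. Split $\mathbf f=\mathbf f_{\rm lo}+\mathbf f_{\rm hi}$ by restricting its Fourier transform to $\langle\xi\rangle\le N$ and to $\langle\xi\rangle>N$. Since $s\ge1-\delta$,

$$
\|\mathbf f_{\rm lo}\|_{\mathcal H^1}\le N^{1-s}A=2A,\qquad
\|\mathbf f_{\rm hi}\|_{\mathcal H^{1-\delta}}\le N^{1-\delta-s}A=2AN^{-\delta}.
$$

Let $z=S(t)\mathbf f_{\rm hi}$. By (2),

$$
\varepsilon:=\|z\|_{X(\mathbb R)}\lesssim AN^{-\delta}\le A\,2^{-\delta A^\kappa/c}. \tag{19}
$$

Let $v=u-z$. By (7), $\vec v\in C([0,T_*);\mathcal H^1)$, and

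$$
(\Box+1)v+F(v)=g:=F(v)-F(v+z),\qquad \vec v(0)=\mathbf f_{\rm lo}.
$$

The Sobolev embedding $H^1\subset L^{p+1}$ gives $E(0)\le B^2$ with $B=C_3A^{(p+1)/2}$, for a constant $C_3\ge1$. Set

$$
R=\exp(C_*B^\beta)=\exp(C_*C_3^\beta A^\kappa).
$$

By (19), we can fix $c$, depending only on $p$, so small that

$$
p\,(4R+\varepsilon)^{p-1}\varepsilon\le1\qquad\text{for every }A\ge1 .
$$

Suppose that $T<T_*$ and $\|v\|_{X([0,T])}\le2R$. Then (6) gives $\|g\|_{L^1L^2([0,T])}\le1\le B$. So Proposition 3 applies and improves the bound to $\|v\|_{X([0,T])}\le R$.

The function $T\mapsto\|v\|_{X([0,T])}$ is continuous on $[0,T_*)$ and vanishes at $0$. It therefore never exceeds $R$, and

$$
\|u\|_{X([0,T_*))}\le R+\varepsilon\le R+1 .
$$

By (8), $T_*=\infty$ and $u$ scatters as $t\to+\infty$ in the stated sense. Time reversal gives the same conclusions for negative times. ∎
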